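\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{\bf Composition operators on $H^2$ whose symbols have the same modulus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza proved that, given $p>2$, a non-compact composition operator on $H^2$ and a composition operator in the Schatten class $S_p$ may have symbols with the same modulus on the unit circle. We deduce this from the sub-mean value inequality and Parseval's formula. One explicit pair of symbols works for all $p>2$, which answers a question of these authors.}

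\section{Introduction}

In 1973, J.~Shapiro and P.~Taylor \cite{ST} found that a composition operator $C_\phi$ is Hilbert--Schmidt on $H^2$ exactly when $1/(1-|\phi^\ast|)$ is integrable on the unit circle. Membership in $S_2$ can thus be read from the modulus of the boundary function $\phi^\ast$. In 2008, P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza showed that this fails for each $p>2$: there are symbols $\phi$ and $\psi$ with $|\phi^\ast|=|\psi^\ast|$ such that $C_\phi$ is not compact and $C_\psi\in S_p$ (\cite{LLQR}, Theorem~4.2). They asked whether the pair can be taken independent of $p$ (\cite{LLQR}, Section~6, Question~3). The purpose of this note is to give a short proof of their theorem, in that stronger form.

\medskip

Their idea, which we keep, is to take $\psi=M\phi$, where
\begin{equation}\label{M}
M(z)=\exp\Big(-\frac{1+z}{1-z}\Big).
\end{equation}
Their proof then has three stages. They estimate Fourier coefficients in order to control a conjugate function, and hence the argument of $\psi^\ast$. They measure, winding after winding, the time spent by $\psi^\ast$ in each Carleson window. Finally, they apply Luecking's characterization of the Schatten classes \cite{Lue}.

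The last stage has since been shortened. Luecking's theorem has a simpler proof for $p\geq 2$ (\cite{BEKM}, Section~2). It can also be replaced here by a bound for approximation numbers based on Carleson's embedding theorem (\cite{LQR1}, Theorem~5.1), as is done in \cite{lens} for lens maps multiplied by $M(z^2)$. Both routes still need the analysis of the windows, and we know of no earlier proof which avoids it.

None of the three stages is needed below. After a change of variable, $\psi^\ast$ has the form $\e^{-iy}u(1+iy)$, $y\in\R$. If $u$ were constant, Parseval's formula would compute the norm of $f\circ\psi$. We choose $u$ analytic across the line $\Re s=1$, and the sub-mean value inequality then allows us to treat it as a constant. Subharmonicity followed by Fubini's theorem is an old device, familiar from the Plancherel--P\'olya inequality \cite{PP}. What seems to be new is its application to the factor $u$ alone, with the rotation $\e^{-iy}$ left untouched.

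\medskip

In Section~\ref{general}, we show in this way that $C_\psi$ is dominated by a diagonal operator.

In Section~\ref{main}, we write down the symbols and obtain the main result, Theorem~\ref{theo main}. Its proof is then complete.

In Section~\ref{complements}, we recover by the same method the two other results of \cite{LLQR} on symbols with the same modulus, namely Theorems~4.1 and~5.7 of that paper.

\section{Notation}

We write $\D$ for the open unit disc, $\T$ for its boundary, $m$ for the normalized Lebesgue measure of $\T$, and $dA$ for the area measure of the plane. The relation $X\lesssim Y$ means that $X\leq CY$ for a constant $C$, which may depend on the symbol and on the exponents, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Powers are principal ones.

A \emph{symbol} is an analytic map $\phi\colon\D\to\D$. The operator $C_\phi f=f\circ\phi$ is bounded on $H^2$ by Littlewood's subordination principle. An operator $T$ is in $S_p$ when its approximation numbers $a_n(T)=\inf\{\|T-R\|\,;\ \operatorname{rank}R<n\}$ form a sequence in $\ell^p$.

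The normalized reproducing kernels $\kappa_r(z)=\sqrt{1-r^2}/(1-rz)$, $0<r<1$, tend weakly to $0$ as $r\to1$. Since $C_\phi^\ast$ sends the reproducing kernel at $r$ to the one at $\phi(r)$, we have:
\begin{equation}\label{kernel}
\|C_\phi^\ast\kappa_r\|^2=\frac{1-r^2}{1-|\phi(r)|^2}\,.
\end{equation}

Finally, we put:
\[
\Pi=\{\Re s>0\},\qquad \Sigma=\{1/2<\Re s<3/2\},\qquad \sigma(z)=\frac{2}{1-z}\,.
\]
The map $\sigma$ sends $\D$ onto $\{\Re s>1\}$, and $M=\e^{1-\sigma}$. We parametrize $\T\setminus\{1\}$ by $y\in\R$, through $\sigma(\e^{it})=1+iy$, that is $y=\cot(t/2)$. Then:
\begin{equation}\label{param}
dm=\frac{dy}{\pi(1+y^2)}\qquad\text{and}\qquad M^\ast=\e^{-iy}.
\end{equation}

\section{A general construction}\label{general}

To an analytic function $u\colon\Pi\to\D$, we attach the two symbols
\begin{equation}\label{symbols}
\phi=u\circ\sigma\qquad\text{and}\qquad\psi=M\phi.
\end{equation}
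They extend continuously to $\T\setminus\{1\}$, where $|\phi^\ast|=|\psi^\ast|<1$.

\begin{lemma}\label{key}
For every $f(z)=\sum_{n\geq0}b_nz^n$ in $H^2$, one has:
\[
\|f\circ\psi\|^2\leq 6\sum_{n\geq0}|b_n|^2\int_\Sigma|u(s)|^{2n}\,\frac{dA(s)}{|s|^2}\,.
\]
\end{lemma}

\noindent{\bf Proof.} By \eqref{param},
\begin{equation}\label{norm}
\|f\circ\psi\|^2=\int_\R\big|f\big(\e^{-iy}u(1+iy)\big)\big|^2\,\frac{dy}{\pi(1+y^2)}\,.
\end{equation}
Fix $y$, and let $D_y\subset\Sigma$ be the open disc with center $1+iy$ and radius $1/2$. Apply the sub-mean value inequality on $D_y$ to the analytic function $s\mapsto f(\e^{-iy}u(s))$. Since $|s|\leq\frac32|1+iy|$ on $D_y$, we get:
\[
\frac{|f(\e^{-iy}u(1+iy))|^2}{1+y^2}\leq\frac9\pi\int_{D_y}\big|f\big(\e^{-iy}u(s)\big)\big|^2\,\frac{dA(s)}{|s|^2}\,.
\]
Integrate in $y$ and exchange the integrals. For a given $s$, the condition $s\in D_y$ confines $y$ to an interval of length less than $2\pi$. Hence:
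\[
\|f\circ\psi\|^2\leq\frac9{\pi^2}\int_\Sigma\bigg(\int_0^{2\pi}\big|f\big(\e^{-iy}u(s)\big)\big|^2\,dy\bigg)\frac{dA(s)}{|s|^2}\,.
\]
By Parseval's formula, the inner integral is $2\pi\sum_n|b_n|^2|u(s)|^{2n}$, and $18/\pi<6$.\qed

\begin{corollary}\label{diagonal}
Assume that, for some $\beta>0$:
\begin{equation}\label{hyp}
1-|u(s)|^2\gtrsim|s|^{-\beta},\qquad s\in\Sigma.
\end{equation}
Then, for every $f(z)=\sum_{n\geq0}b_nz^n$ in $H^2$:
\begin{equation}\label{diag}
\|f\circ\psi\|^2\lesssim\sum_{n\geq0}(n+1)^{-1/\beta}\,|b_n|^2.
\end{equation}
Consequently $a_n(C_\psi)\lesssim n^{-1/(2\beta)}$, and $C_\psi\in S_p$ for $p>2\beta$.
\end{corollary}

\noindent{\bf Proof.} On $\Sigma$, we have $|s|\approx1+|\Im s|$. Using $1-x\leq\e^{-x}$, we get, for some $c>0$:
\[
\int_\Sigma|u(s)|^{2n}\,\frac{dA(s)}{|s|^2}
\lesssim\int_0^\infty\frac{\e^{-cn(1+y)^{-\beta}}}{(1+y)^2}\,dy
=\int_0^1\e^{-cnx^\beta}\,dx\lesssim(n+1)^{-1/\beta}.
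\]
This gives \eqref{diag}. In particular, the norm of $C_\psi$ on the subspace $z^{n-1}H^2$, whose codimension is $n-1$, is $\lesssim n^{-1/(2\beta)}$.\qed

\section{Symbols with the same modulus}\label{main}

\begin{theorem}\label{theo main}
There are two symbols $\phi$ and $\psi$, with $|\phi^\ast|=|\psi^\ast|$ almost everywhere on $\T$, such that $C_\phi$ is not compact on $H^2$, while $C_\psi\in S_p$ for all $p>2$.
\end{theorem}

\noindent{\bf Proof.} For $s\in\Pi$ and $0<\theta<1$, we have $\Re s^\theta\geq\cos(\pi\theta/2)\,|s|^\theta>0$ and $|s^\theta|\leq1+|s|$. Therefore the functions
\begin{equation}\label{v}
v(s)=\sum_{k\geq1}\frac{s^{1-2^{-k}}}{k^2}\qquad\text{and}\qquad V(s)=s+v(s)
\end{equation}
are analytic on $\Pi$, with positive real part, and $|1+V(s)|\lesssim|s|$ on $\Sigma$. Put $u=V/(1+V)$, so that:
\begin{equation}\label{identities}
1-u=\frac1{1+V}\qquad\text{and}\qquad 1-|u|^2=\frac{1+2\Re V}{|1+V|^2}\,.
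\end{equation}
Thus $u$ maps $\Pi$ into $\D$, and we define $\phi$ and $\psi$ by \eqref{symbols}.

\smallskip

\emph{The operator $C_\psi$.} Fix $k\geq1$. Keeping only the $k$-th term of the series, we get $\Re V(s)\gtrsim|s|^{1-2^{-k}}$. By \eqref{identities}, condition \eqref{hyp} holds with $\beta=1+2^{-k}$. As $k$ is arbitrary, Corollary~\ref{diagonal} shows that $C_\psi\in S_p$ for all $p>2$.

\smallskip

\emph{The operator $C_\phi$.} We use the classical test on kernels (\cite{Sh}, \S~3.5). For $s>0$, we have $V(s)\geq s$. Hence $0<1-\phi(r)\leq1/\sigma(r)\leq1-r$ for $0<r<1$, and \eqref{kernel} gives $\|C_\phi^\ast\kappa_r\|\geq1$. Since $\kappa_r\to0$ weakly, $C_\phi$ is not compact.\qed

\bigskip

\noindent{\bf Remark.} For a single value of $p$, the series is unnecessary. With $V(s)=s+s^\theta$, $0<\theta<1$, the same proof shows that $C_\phi$ is not compact and that $a_n(C_\psi)\lesssim n^{-1/(4-2\theta)}$.

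\section{Two complements}\label{complements}

\subsection{Carleson functions}

For $\xi\in\T$ and $0<h<1$, consider the window
\[
W(\xi,h)=\{z\in\D\,;\ |z|\geq1-h,\ |\arg(z\bar\xi)|\leq h\},
\]
and let $\rho_\phi(h)=\sup_{\xi}m(\{\phi^\ast\in W(\xi,h)\})$. In \cite{LLQR}, the main theorem is derived from the next statement (Theorem~4.1 there). We did not need it, but it also follows from Section~\ref{general}.

\begin{theorem}
Let $1<\alpha<2$. There are symbols $\phi$ and $\psi$, with $|\phi^\ast|=|\psi^\ast|$ almost everywhere, such that $\rho_\phi(h)\approx h$ and $\rho_\psi(h)\approx h^\alpha$ as $h\to0$.
\end{theorem}

\noindent{\bf Proof.} The function
\[
V(s)=s+s^{\alpha-1}+(s-1)^{-1/\alpha}
\]
is analytic on $\Pi\setminus(0,1]$, and has positive real part for $\Re s\geq1$, $s\neq1$. With $u=V/(1+V)$, formulas \eqref{symbols} again define two symbols with the same modulus on $\T$. We shall use two elementary facts: $W(1,h)$ contains every $z\in\D$ with $|1-z|\leq h/2$, and the function
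\[
f(z)=\frac1{1-(1-h)\bar\xi z}
\]
satisfies $|f|\geq1/(3h)$ on $W(\xi,h)$.

\smallskip

\emph{The symbol $\phi$.} Since $C_\phi$ is bounded and $\|f\|^2\leq1/h$, we have $\rho_\phi(h)\lesssim h$. On the other hand, $|1-\phi^\ast|\sim1/|y|$ as $|y|\to\infty$. For small $h$, we thus have $\phi^\ast\in W(1,h)$ whenever $|y|\geq3/h$, and $\rho_\phi(h)\gtrsim h$ by \eqref{param}.

\smallskip

\emph{The symbol $\psi$, for $|y|>5$.} The corresponding discs $D_y$ lie in the set $\Sigma'=\{s\in\Sigma\,;\ |\Im s|>4\}$, where $|s-1|^{-1/\alpha}\leq1/2$. On $\Sigma'$, we therefore have $1+2\Re V\gtrsim|s|^{\alpha-1}$ and $|1+V|\lesssim|s|$, so that:
\[
1-|u(s)|^2\gtrsim|s|^{-(3-\alpha)}\geq|s|^{-1/(\alpha-1)}.
\]
The proofs of Lemma~\ref{key} and Corollary~\ref{diagonal}, with $\Sigma'$ in place of $\Sigma$, bound the part $|y|>5$ of the integral \eqref{norm} as in \eqref{diag}, with $1/\beta=\alpha-1$. For the above function $f$, this gives:
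\[
m\big(\{|y|>5,\ \psi^\ast\in W(\xi,h)\}\big)\lesssim h^2\sum_{n\geq0}(n+1)^{1-\alpha}(1-h)^{2n}\lesssim h^\alpha.
\]

\emph{The symbol $\psi$, for $0<|y|\leq5$.} At $s=1+iy$, both $\Re V$ and $|1+V|$ are $\approx|y|^{-1/\alpha}$. By \eqref{identities}:
\[
1-|\psi^\ast|\gtrsim|y|^{1/\alpha}\qquad\text{and}\qquad|1-\psi^\ast|\leq|y|+|1-\phi^\ast|\lesssim|y|^{1/\alpha}.
\]
By the first inequality, $\psi^\ast\in W(\xi,h)$ forces $|y|\lesssim h^\alpha$. Together with the previous case, this yields $\rho_\psi(h)\lesssim h^\alpha$. By the second, $\psi^\ast\in W(1,h)$ for $0<|y|\leq ch^\alpha$, where $c>0$ is a small constant. Hence $\rho_\psi(h)\gtrsim h^\alpha$.\qed

\subsection{A compact operator outside the Schatten classes}

The first compact composition operators lying in no $S_p$ are due to T.~Carroll and C.~Cowen \cite{CC}. Theorem~5.7 of \cite{LLQR} refines their result as follows. To obtain it, we only have to delete the term $s$ from $V$ in \eqref{v}.

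\begin{theorem}
There are symbols $\phi$ and $\psi$, with $|\phi^\ast|=|\psi^\ast|$ almost everywhere, such that $C_\phi$ is compact and lies in no $S_p$, $p<\infty$, while $C_\psi\in S_p$ for all $p>2$.
\end{theorem}

We shall use two standard facts. First, if $\phi$ is univalent and $(1-|\phi(z)|^2)/(1-|z|^2)\to\infty$ as $|z|\to1$, then $C_\phi$ is compact (\cite{Sh}, \S~3.2). Second, for $T\in S_p$, $p\geq2$, and an orthonormal basis $(e_j)$, Jensen's inequality gives:
\begin{equation}\label{Jensen}
\sum_j\|Te_j\|^p\leq\sum_j\big\langle(T^\ast T)^{p/2}e_j,e_j\big\rangle<\infty.
\end{equation}

\noindent{\bf Proof.} Take $u=v/(1+v)$ in \eqref{symbols}. The term $s$ played no role in the study of $C_\psi$ in Section~\ref{main}, so $C_\psi\in S_p$ for all $p>2$.

\smallskip

\emph{$C_\phi$ is compact.} We have $\Re v'>0$ on the convex set $\Pi$. By integration along segments, $v$ is univalent, and hence so is $\phi$. Let $z\in\D$, $s=\sigma(z)$ and $R=|s|>1$. Since $\cos(\theta\arg s)\geq\cos(\arg s)$ for $0<\theta<1$, we have $\Re v(s)\geq v(R)\Re s/R$. Moreover $|1+v(s)|\leq2v(R)$ and $1-|z|^2=4(\Re s-1)/R^2$. By \eqref{identities}, applied to $v$:
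\[
\frac{1-|\phi(z)|^2}{1-|z|^2}\geq\frac R{8\,v(R)}\,.
\]
This tends to infinity as $z\to1$, because $v(R)/R\to0$ by dominated convergence. At the other points of $\T$, the function $\phi$ is continuous with modulus less than $1$. Hence $C_\phi$ is compact.

\smallskip

\emph{$C_\phi$ is in no $S_p$.} As in \cite{CC}, \cite{LQR1} and \cite{LQR2}, we test $C_\phi^\ast$ on kernels placed along a radius. Let $r_j=1-2^{-j}$, $j\geq1$. Since $0\leq\langle\kappa_{r_i},\kappa_{r_j}\rangle\leq2\cdot2^{-|i-j|/2}$, Schur's test shows that $Je_j=\kappa_{r_j}$ defines a bounded operator $J\colon\ell^2\to H^2$. If $C_\phi$ were in some $S_p$, where we may assume $p\geq2$, then \eqref{Jensen}, applied to $C_\phi^\ast J$, would give $\sum_j\|C_\phi^\ast\kappa_{r_j}\|^p<\infty$. But, for $j<2^k$, formula \eqref{kernel} yields:
\[
\|C_\phi^\ast\kappa_{r_j}\|^2\geq\frac{1-r_j}{2\big(1-\phi(r_j)\big)}\geq\frac{v(2^{j+1})}{2^{j+1}}\geq\frac{2^{-(j+1)2^{-k}}}{k^2}\geq\frac1{2k^2}\,.
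\]
The sum is thus at least $(2^k-1)(2k^2)^{-p/2}$ for every $k$, and so it diverges.\qed

\section{A question}

Let $p>2$ and let $\phi$ be a symbol. If $C_{I\phi}\in S_p$ for some inner function $I$, then \eqref{Jensen} gives $\sum_n\|\phi^n\|^p<\infty$, a condition on $|\phi^\ast|$ alone. Conversely, does this condition always provide such an inner function? Lemma~\ref{key} applies only to symbols which have a suitable analytic continuation.

\end{document}
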